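\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sg}{s_{\mathrm{geo}}}
\newcommand{\sn}{s_{\mathrm{nef}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arcsinh}{arcsinh}
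\DeclareMathOperator{\arccosh}{arccosh}
\allowdisplaybreaks

\begin{document}

\title{Sharp Poisson approximation for short geodesics\\ on random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a Weil-Petersson random hyperbolic surface of genus $g$ with
$n$ cusps, the lengths of the primitive closed geodesics shorter than $L$ are
within total variation distance $L^2$ of a Poisson point process, for every $g$
and $n$. For punctured spheres this extends the Poisson law of Hide and Thomas
from lengths $O(n^{-1/2})$ to all lengths $o(1)$, and we show that both the
range and the order of the error are then optimal. The proof of the bound uses
no volume asymptotics. It rests on the Hodge index theorem, applied to the
volumes of thick parts of moduli spaces.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

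\subsection{Overview of main results}

A typical hyperbolic surface with many cusps has many very short closed
geodesics. Hide and Thomas \cite[Theorem 1.1]{HT} proved that the shortest of
them obey a Poisson law. On a Weil-Petersson random sphere with $n$ cusps, the
numbers of primitive closed geodesics with lengths in finitely many disjoint
windows $[a_i/\sqrt n,b_i/\sqrt n]$ converge in distribution to independent
Poisson variables. These windows contain a bounded number of geodesics on
average, out of the order $n$ geodesics of length less than $1$. In this paper
we determine how much of the length spectrum of a random punctured sphere is
Poisson. The main estimate holds in every genus.

Let $\Prob_{g,n}$ be the Weil-Petersson probability measure on the moduli space
$\M_{g,n}$, where $3g-3+n\geq1$. Let $\xi^L_{g,n}$ be the point process on
$[0,L)$ formed by the lengths of the unoriented primitive closed geodesics
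shorter than $L$, and let $\Pi^L_{g,n}$ be the Poisson process with the same
mean measure. Put $L_*=4\arcsinh(1)$. For $L\leq L_*$ all these geodesics are
simple, and by Mirzakhani's integration formula the mean measure is
$\rho_{g,n}(\ell^2/2)\,\ell\dd\ell$, where
\[
\rho_{g,n}(\ell^2/2)=\frac{1}{2V_{g,n}}\Big(V_{g-1,n+2}(\ell,\ell)
+\sum_{h=0}^{g}\sum_{k=0}^{n}\binom nk V_{h,k+1}(\ell)\,V_{g-h,n-k+1}(\ell)\Big).
\]
Here $V_{g,n}(\cdot)$ is the Weil-Petersson volume polynomial, unlisted boundary
lengths are zero, and unstable terms are omitted. We write $\tv$ for the total
variation distance between two laws and $H(\cdot\mid\cdot)$ for their relative
entropy. Our main result is the following.

\begin{thm}\label{thm:main}
For all $g$, $n$ and $0<L\leq1$,
\[
H\big(\xi^L_{g,n}\mid\Pi^L_{g,n}\big)\leq 2L^4
\qquad\text{and}\qquad
\tv\big(\xi^L_{g,n},\Pi^L_{g,n}\big)\leq L^2 .
\]
\end{thm}

Thus, as soon as $L\to0$, every event determined by the lengths below $L$ has
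asymptotically its Poisson probability, however many geodesics are involved.

To prove this we reveal the geodesics in order of increasing length. Given those
already found, the rest of the surface is uniformly distributed in the thick
part of a moduli space of bordered surfaces. The volume of this thick part is,
up to a factorial, the top self-intersection of an ample class. The Hodge index
theorem therefore bounds the correlations between the geodesics that may appear
next, uniformly over all histories. We deduce that the rate at which geodesics
appear has small variance, and this controls the entropy.

For punctured spheres we can describe what happens for every $L$. Let $j_0$ be
the first positive zero of the Bessel function $J_0$, and set
\[
\alpha=\frac{j_0^2-4}{8\pi^2}\approx0.02258 .
\]

\begin{thm}\label{thm:sphere}
Let $g=0$ and $n\to\infty$. Below, $\Pi$ ranges over all Poisson processes on
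$[0,L)$.
\begin{enumerate}
\item Let $m$ be the expected number of points of $\xi^L_{0,n}$, and let $N$ be
a Poisson variable with mean $m$. Uniformly for $1/n\leq L\leq1$,
\[
\tv\big(\xi^L_{0,n},\Pi^L_{0,n}\big)=\frac{1}{4n}\,\E\big|(N-m)^2-N\big|+O(L^3).
\]
In particular the distance has exact order $1/n$ when $L=b/\sqrt n$ with $b>0$
fixed, and
\[
\tv\big(\xi^L_{0,n},\Pi^L_{0,n}\big)\sim\frac{\alpha L^2}{2\sqrt{2\pi e}}
\qquad\text{when $L\to0$ and $L\sqrt n\to\infty$.}
\]
\item For fixed $0<L\leq L_*$, the entropy $H(\xi^L_{0,n}\mid\Pi^L_{0,n})$ stays
bounded, and $\inf_\Pi\tv(\xi^L_{0,n},\Pi)$ stays bounded away from both $0$
and $1$.
\item For fixed $L>L_*$, we have $\inf_\Pi\tv(\xi^L_{0,n},\Pi)\to1$.
\end{enumerate}
\end{thm}

So the length spectrum below $L$ of a random punctured sphere is asymptotically
Poisson in total variation if and only if $L\to0$.

\begin{rem}\label{rem:intensity}
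The intensity is explicit to leading order. With $I_0$ the modified Bessel
function, Proposition \ref{prop:quasi} gives, uniformly for $0\leq\ell\leq L_*$,
\[
\rho_{0,n}(\ell^2/2)\,\ell=4\pi^2n\,I_0\Big(\frac{j_0\ell}{2\pi}\Big)
\frac{\mathrm d}{\mathrm d\ell}
\bigg(\frac{I_0(j_0\ell/2\pi)}{\ell^2+4\pi^2}\bigg)+O(\ell).
\]
In particular $\rho_{0,n}(0)=\alpha n+O(1)$. The proof in \cite{HT} produces the
constant as the series $\sum_{i\geq2}V_{0,i+1}\mu_c^{i-1}/i!$, where
$\mu_c=j_0J_1(j_0)/4\pi^2$, and this series equals $\alpha$. The closed form
$8.7997\ldots$ printed in the arXiv version of \cite{HT} is $4\pi^4\alpha$,
because a factor $2\pi^2$ is inverted when the series is summed.
\end{rem}

The limit process in \cite{HT} has an intensity that is linear in $\ell$. This
simpler law has its own threshold. Put $\lambda_{g,n}=\rho_{g,n}(0)$. Lemma
\ref{lem:lambda} shows that $\lambda_{g,n}\to\infty$ when
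$n/\sqrt{g+1}\to\infty$, and that $\lambda_{g,n}\asymp n$ when $g=O(n)$.

\begin{cor}\label{cor:linear}
Let $\widetilde\Pi^L_{g,n}$ be the Poisson process on $[0,L)$ with intensity
$\lambda_{g,n}\ell\dd\ell$. Along any sequence of $(g,n,L)$ with
$\lambda_{g,n}\to\infty$, the distance $\tv(\xi^L_{g,n},\widetilde\Pi^L_{g,n})$
tends to $0$ if and only if $\lambda_{g,n}L^6\to0$, and it tends to $1$ if
$\lambda_{g,n}L^6\to\infty$. For $g=0$ one may replace $\lambda_{0,n}$ by
$\alpha n$, so that the threshold is $L\asymp n^{-1/6}$.
\end{cor}

The same correlation bounds control the systole far into its upper tail.

\begin{prop}\label{prop:systole}
For all $g$, $n$ and $0<L\leq1$,
\[
\exp\Big(-\tfrac12\lambda_{g,n}L^2(1+3L^2)\Big)\leq
\Prob_{g,n}\big(\sys(X)>L\big)\leq\exp\Big(-\tfrac12\lambda_{g,n}L^2\Big).
\]
If $n\to\infty$ and $g=O(n)$, then
$\E_{g,n}(\sys(X))=\sqrt{\pi/(2\lambda_{g,n})}\,\big(1+O(1/n)\big)$.
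\end{prop}

For $g=0$, a polynomial tail bound is proved in \cite{HT}, where the leading term
of the expectation is also announced. Hide and Thomas show in addition that
geodesics on the scale $n^{-1/2}$ which bound different numbers of cusps are
asymptotically independent. This too extends to all $g$ and all $L\to0$.

\begin{thm}\label{thm:types}
Let $\cS_1,\dots,\cS_p$ be disjoint sets of mapping class group orbits of simple
closed curves, and let $0<L\leq1$. Let $\xi_j$ be the part of $\xi^L_{g,n}$ that
comes from $\cS_j$, and let $\Pi_1,\dots,\Pi_p$ be independent Poisson processes
with the same mean measures. Then
\[
H\big((\xi_j)_j\mid(\Pi_j)_j\big)\leq2pL^4
\qquad\text{and}\qquad
\tv\big((\xi_j)_j,(\Pi_j)_j\big)\leq\sqrt p\,L^2 .
\]
\end{thm}

\begin{rem}
We prove that Theorem \ref{thm:main} is sharp only for $g=0$. When $n=o(g)$ we
expect that it can be improved by a factor of order $(n+1)/g$, but our method
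does not give this.
\end{rem}

\subsection{Relations to existing work}

The first Poisson limit in the Weil-Petersson model is due to Mirzakhani and
Petri \cite{MP}, for closed surfaces of large genus and windows of fixed size.
Their proof and that of \cite{HT} compute factorial moments of each fixed order
from volume asymptotics. Hide and Thomas \cite{HT2} later found the large $n$
asymptotics of the volume polynomials in fixed genus, and Shen and Wu \cite{SW}
studied geodesics bounding two cusps when $n$ grows with $g$.

Most recently, Wang, Li, Qiu, Wang, Zhong, Chen and Xia \cite{W} proved a large
genus expansion of $V_{g,n}$ that is uniform in $n$. They use it to find the
limiting statistics of short separating geodesics at every cusp density, so we
do not claim limit laws on the scale of the systole as new. Our contribution is
the approximation of the whole process, with an explicit error, in windows that
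may contain any number $o(n)$ of geodesics. We know of no earlier result of this
kind for surfaces with many cusps.

In other directions, Budd and Lions \cite{BL} obtained a Poisson limit for tight
geodesics, and Budd and Curien \cite{BC} found the local and scaling limits of
random punctured spheres. For surfaces glued from ideal triangles, Petri and
Th\"ale \cite{PT} proved total variation bounds by the Chen-Stein method.

Several of our tools come from elsewhere. Inclusion-exclusion over short curves
was used by Lipnowski and Wright \cite{LW}, and the polynomial \eqref{eq:Z} is a
version of the twisted volumes of Andersen, Borot and Orantin \cite{ABO}. Lemma
\ref{lem:thick} is the formula one expects from symplectic cutting. Schumacher
and Trapani \cite{ST} used positivity of divisors to bound Weil-Petersson
volumes. Proposition \ref{prop:variance} follows the pattern of spectral
independence \cite{ALO} and of the approximate conservation of variance of Chen
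and Eldan \cite{CE}. Expanding a density in Charlier polynomials, as we do in
Section \ref{sec:spheres}, is a classical route to sharp Poisson approximation;
see \cite{ZH}.

\section{Background}

\subsection{Moduli space}

A \emph{bordered type} $\sigma$ is a finite disjoint union of connected oriented
surfaces of negative Euler characteristic with labelled boundary components,
together with a number $u_i\geq0$ for each boundary component. Let $\M_\sigma$ be
the product of the moduli spaces of hyperbolic structures on the components, in
which the $i$th boundary is a geodesic of length $\sqrt{2u_i}$, or a cusp if
$u_i=0$. A \emph{curve} on $X\in\M_\sigma$ is a simple closed geodesic that is not
a boundary component. Its \emph{level} is $u_\gamma=\ell_\gamma^2/2$. We write
$\M_\sigma^{>s}$ for the set of surfaces with no curve of level at most $s$.

We work in either of two settings, which fix three constants. The general
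setting applies to every $\sigma$. The planar setting applies when all components
have genus zero, and is needed only for Theorem \ref{thm:sphere}(2).
\[
\begin{array}{l|ccc}
 & q & \sn=2\pi^2/q & \sg\\ \hline
\text{general} & 15 & 1.31\ldots & 2\arcsinh(1)^2=1.55\ldots\\
\text{planar} & 3 & 6.57\ldots & L_*^2/2=6.21\ldots
\end{array}
\]

\begin{lem}\label{lem:disjoint}
Primitive closed geodesics shorter than $L_*$ are simple. Distinct curves of level
less than $\sg$ are disjoint.
\end{lem}

\begin{proof}
The first statement is due to Yamada \cite{Ya} and Hempel \cite{He}. In the
general setting the second is the collar theorem \cite[Chapter 4]{Bu}.

In the planar setting, suppose that $\gamma$ crosses $\beta$ and that
$\ell_\beta<L_*$. As $\beta$ separates, it cuts $\gamma$ into at least two simple
arcs, each returning to $\beta$ on the side from which it left. Such an arc
determines a pair of pants with boundaries $\beta,\beta_1,\beta_2$, where the
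$\beta_i$ may be cusps. The arc is at least as long as the simple orthogeodesic
from $\beta$ to itself in this pair of pants. Let the orthogeodesic have length
$d$ and cut $\beta$ into arcs of lengths $x_1,x_2$. The formula for right-angled
pentagons gives $\sinh(d/2)\sinh(x_i/2)=\cosh(\ell_{\beta_i}/2)\geq1$. Since
$\min_i x_i/2<\arcsinh(1)$, we get $d>2\arcsinh(1)$, and so $\ell_\gamma>L_*$.
\end{proof}

\subsection{Mirzakhani's integration formula}

Let $\Mb_\sigma$ be the product of the Deligne-Mumford spaces of the components
of $\sigma$. It carries the classes $\psi_i$, the Arbarello-Cornalba class
$\kappa_1$ and the total boundary class $\delta$, the last two being summed over
the factors. All integrals are taken in the orbifold sense. By \cite{Mi2}, the
Weil-Petersson volume of $\M_\sigma$ is
\begin{equation}\label{eq:vol}
\int_{\M_\sigma}\mathrm dX=\int_{\Mb_\sigma}\exp\Big(2\pi^2\kappa_1+\sum_iu_i\psi_i\Big).
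\end{equation}

Let $\D(\sigma)$ be the finite set of mapping class group orbits of curves. For
$D\in\D(\sigma)$, let $\sigma_D(v)$ be the type obtained by cutting along a curve
in $D$ and giving both new boundaries the number $v$. Put $w_D=\frac12$ if a
mapping class exchanges the two sides of the curve, and $w_D=1$ otherwise.

A \emph{cutting sequence} is a sequence $\Gamma=(D_1,\dots,D_k)$ with
$D_1\in\D(\sigma)$, $D_2\in\D(\sigma_{D_1})$, and so on. We write
$\sigma_\Gamma(v)$, with $v=(v_1,\dots,v_k)$, for the resulting type, and put
$w_\Gamma=\prod_jw_{D_j}$. Each $D_j$ determines an orbit
$\bar D_j\in\D(\sigma)$ on the uncut surface. We use the following form of
\cite[Theorem 7.1]{Mi1}, which is what its proof gives when applied to one curve
at a time.

\begin{thm}[Mirzakhani]\label{thm:MIF}
Let $f\geq0$ be a measurable function of $k$ orbits and $k$ levels, and let
$F\geq0$ be a measurable isometry invariant function of a bordered surface. Then
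\[
\int_{\M_\sigma}\sum_{(\gamma_1,\dots,\gamma_k)}
f\big(([\gamma_j],u_{\gamma_j})_j\big)\,F\big(X\setminus\textstyle\bigcup_j\gamma_j\big)\dd X
=\displaystyle\sum_\Gamma w_\Gamma\int_{\mathbb R_+^k}f\big((\bar D_j,v_j)_j\big)
\int_{\M_{\sigma_\Gamma(v)}}F(Y)\dd Y\dd v ,
\]
where the sums run over $k$-tuples of disjoint curves and over cutting sequences
of length $k$.
\end{thm}

The set $\D(\sigma)$ also indexes the boundary divisors of $\Mb_\sigma$. If
$\iota_D:\Mb_{\sigma_D}\to\Mb_\sigma$ is the gluing map, then
$\delta_D=w_D\,\iota_{D*}1$ and $\delta=\sum_D\delta_D$. Let $\psi_\pm$ be the
classes at the two new points. For real numbers $a_D$ one has
\cite[Chapter XVII]{ACG}
\begin{equation}\label{eq:pullback}
\iota_D^*\kappa_1=\kappa_1,\quad\iota_D^*\psi_i=\psi_i,\quad
\iota_D^*\sum_{D'}a_{D'}\delta_{D'}=\sum_{E\in\D(\sigma_D)}a_{\bar E}\,\delta_E-a_D(\psi_++\psi_-).
\end{equation}

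\subsection{Positivity}

The class $\kappa_1$ is ample and each $\psi_i$ is nef \cite[Chapter XIV]{ACG}.
Put $\psi=\sum_i\psi_i$.

\begin{lem}\label{lem:nef}
The classes $4\kappa_1-\psi$ and $q\kappa_1-\delta$ are nef on $\Mb_\sigma$.
\end{lem}

\begin{proof}
It suffices to treat one factor $\Mb_{g,n}$ of positive dimension. Fedorchuk
\cite[Theorem 1, class $B$]{Fe}, applied with all weights equal to a rational
$a\in(\frac12,1]$, shows that $\kappa_1-(1-a)^2\psi$ is nef. (For these weights
the space of weighted curves is $\Mb_{g,n}$, the marked points never meet, and
his class $\kappa$ is $\kappa_1-\psi$.) Letting $a\downarrow\frac12$ gives the
first claim.

Let $\lambda_{\mathrm H}$ be the Hodge class, so that
$\kappa_1=12\lambda_{\mathrm H}-\delta+\psi$. In genus zero
$\lambda_{\mathrm H}=0$, and so $4\kappa_1-\psi=3\kappa_1-\delta$. In general,
$11\lambda_{\mathrm H}-\delta$ is nef on $\Mb_G$ for all $G\geq2$, by Cornalba and
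Harris \cite{CH}. Pull this class back by the map that attaches a fixed curve of
genus $2$ at each marked point. It follows that
$12(11\lambda_{\mathrm H}-\delta+\psi)=11\kappa_1-\delta+\psi$ is nef on
$\Mb_{g,n}$. Adding $4\kappa_1-\psi$ gives $15\kappa_1-\delta$.
\end{proof}

Let $\beta,\omega$ be nef classes on an irreducible projective variety of
dimension $d$, and put $a_j=\int\beta^j\omega^{d-j}\geq0$. The
Khovanskii-Teissier inequalities \cite[Section 1.6]{La} say that $(a_j)$ is
log-concave. For ample classes, and hence for nef classes by continuity, this
gives
\begin{equation}\label{eq:KT}
a_i\,a_{j+1}\leq a_{i+1}\,a_j\qquad(0\leq i\leq j<d).
\end{equation}
The quantity $a_1^2-a_0a_2$ is unchanged when a multiple of $\omega$ is added to
$\beta$. It is therefore nonnegative for every real divisor class $\beta$ when
$\omega$ is ample. This is the Hodge index theorem. Writing
$\langle\cdot\rangle=\int(\cdot)\,e^\omega/\int e^\omega$, we obtain
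\begin{equation}\label{eq:hodge}
\langle\beta^2\rangle=d(d-1)\frac{a_2}{a_0}\leq d^2\frac{a_1^2}{a_0^2}=\langle\beta\rangle^2 .
\end{equation}
For $d\leq1$ the inequality $\langle\beta^2\rangle\leq\langle\beta\rangle^2$ is
trivial. All of this applies to $\Mb_\sigma$ through its coarse moduli space.

\section{Volumes of thick parts}

In this section we prove the estimates that drive the argument. They are uniform
in the type $\sigma$. Define
\[
\theta(s)=2\pi^2-qs,\qquad
\omega_\sigma(s)=2\pi^2\kappa_1+\sum_iu_i\psi_i-s\delta,\qquad
T_\sigma(s)=\int_{\Mb_\sigma}e^{\omega_\sigma(s)} .
\]
Then
\begin{equation}\label{eq:decomp}
\omega_\sigma(s)=\theta(s)\kappa_1+s(q\kappa_1-\delta)+\sum_iu_i\psi_i .
\end{equation}
By Lemma \ref{lem:nef}, for $0\leq s\leq\sn$ the function $T_\sigma(s)$ is a
polynomial in the $u_i$ with nonnegative coefficients. For $0\leq s<\sn$ the class
$\omega_\sigma(s)$ is ample and $T_\sigma(s)>0$. By \eqref{eq:pullback} we have
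$\iota_D^*\omega_\sigma(s)=\omega_{\sigma_D(s)}(s)$, and therefore
\begin{equation}\label{eq:ode}
-\partial_sT_\sigma(s)=\sum_{D\in\D(\sigma)}w_D\,T_{\sigma_D(s)}(s).
\end{equation}

\begin{lem}\label{lem:thick}
For $0\leq s<\sg$, the volume of $\M_\sigma^{>s}$ is $T_\sigma(s)$.
\end{lem}

\begin{proof}
We use induction on the dimension, the case of dimension zero being trivial. By
Theorem \ref{thm:MIF}, almost every surface has no two disjoint curves of equal
length. By Lemma \ref{lem:disjoint}, a curve $\gamma$ of level $v\leq s$ is then the
shortest curve on $X$ exactly when $X\setminus\gamma$ has no curve of level at
most $v$. So the complement of $\M_\sigma^{>s}$ has volume
$\int_0^s\sum_Dw_DT_{\sigma_D(v)}(v)\dd v$, by Theorem \ref{thm:MIF} and the
induction hypothesis. This equals $T_\sigma(0)-T_\sigma(s)$ by \eqref{eq:ode}, and
$T_\sigma(0)$ is the total volume by \eqref{eq:vol}.
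\end{proof}

\subsection{Volume bounds}

\begin{lem}\label{lem:psi}
For $0\leq s<\sn$ and each boundary component $i$, we have
$\partial_{u_i}T_\sigma(s)\leq5\,T_\sigma(s)/\theta(s)$.
\end{lem}

\begin{proof}
Since $T_\sigma$ is a product over components, we may take $\sigma$ connected, of
signature $(g,n)$, and $i=1$. Write $\theta=\theta(s)$ and $d=3g-3+n$. By
\eqref{eq:decomp} and Lemma \ref{lem:nef}, the class
$\omega_\sigma(s)-\frac\theta4\psi_1$ is nef. This proves the lemma for $d\leq1$.

Let $d\geq2$, and let $\varpi:\Mb_{g,n}\to\Mb_{g,n-1}$ forget the first point. Let
$\Delta_i$ be the divisor on which the points $1$ and $i$ have collided. We use the
standard relations \cite[Chapter XVII]{ACG}
\begin{gather*}
\kappa_1=\varpi^*\kappa_1+\psi_1,\qquad\psi_i=\varpi^*\psi_i+\Delta_i,\qquad
\delta=\varpi^*\delta+\sum_{i\geq2}\Delta_i,\\
\psi_1\Delta_i=0,\qquad\varpi_*\psi_1=2g-3+n,\qquad\varpi_*\psi_1^2=\kappa_1 .
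\end{gather*}
Put $x=2\pi^2+u_1$, and let $\omega'=2\pi^2\kappa_1+\sum_{i\geq2}u_i\psi_i-s\delta$
on $\Mb_{g,n-1}$. Then
\begin{equation}\label{eq:forget}
\omega_\sigma(s)=\varpi^*\omega'+x\psi_1+\sum_{i\geq2}(u_i-s)\Delta_i .
\end{equation}
Regard $T_\sigma(s)$ as a polynomial $f(x)$. With
$a_j=\int\psi_1^j(\varpi^*\omega')^{d-j}\geq0$, the relation $\psi_1\Delta_i=0$ gives
\[
f'(x)=\int\psi_1\,e^{\varpi^*\omega'+x\psi_1}
=\sum_{j=0}^{d-1}\frac{x^j}{j!}\,\frac{a_{j+1}}{(d-1-j)!}.
\]
We have $a_1=(2g-3+n)\int(\omega')^{d-1}>0$. Since $\omega'-\theta\kappa_1$ is nef,
$a_2=\int\kappa_1(\omega')^{d-2}\leq\theta^{-1}\int(\omega')^{d-1}$. By
\eqref{eq:KT}, $a_{j+2}\leq a_{j+1}a_2/a_1$. Hence for all $x\geq0$,
\begin{equation}\label{eq:second}
0\leq f''(x)\leq(d-1)\frac{a_2}{a_1}f'(x)
\leq\frac{3g-4+n}{2g-3+n}\,\frac{f'(x)}{\theta}\leq\frac{3}{2\theta}f'(x).
\end{equation}
Now return to $x=2\pi^2+u_1$. We have $x-\theta/4\geq0$, and $f(x-\theta/4)\geq0$
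because $\omega_\sigma(s)-\frac\theta4\psi_1$ is nef. Therefore
\[
f(x)\geq\int_0^{\theta/4}f'(x-y)\dd y\geq f'(x)\int_0^{\theta/4}e^{-3y/(2\theta)}\dd y
=\frac{2\theta}{3}\big(1-e^{-3/8}\big)f'(x)\geq\frac\theta5f'(x).\qedhere
\]
\end{proof}

The same computation gives the size of the intensity.

\begin{lem}\label{lem:lambda}
If $3g-3+n\geq2$ and $u\geq0$, then
\[
\frac{n(n-1)}{92(2g-3+n)}\leq\lambda_{g,n}\leq3g-3+n,\qquad
1+\frac{u}{2\pi^2}\leq\frac{\rho_{g,n}(u)}{\lambda_{g,n}}\leq e^u .
\]
The lower bound on $\lambda_{g,n}$ already holds for the contribution of the curves
that bound a disc with two cusps.
\end{lem}

\begin{proof}
In the last proof take $s=0$ and $u_i=0$ for $i\geq2$, so that $\theta=2\pi^2$. Then
$f(0)=0$ by \eqref{eq:forget}, while $f'(0)=(2g-3+n)V_{g,n-1}$ and
$f(2\pi^2)=V_{g,n}$. Integrating \eqref{eq:second} gives
\[
V_{g,n}\leq\tfrac43\pi^2(e^{3/2}-1)f'(0)\leq46(2g-3+n)V_{g,n-1}.
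\]
Curves bounding two cusps contribute $\binom n2V_{g,n-1}/V_{g,n}$ to
$\lambda_{g,n}$, which gives the lower bound. With $\omega=2\pi^2\kappa_1$, we have
$\lambda_{g,n}=\langle\delta\rangle\leq15\langle\kappa_1\rangle=15(3g-3+n)/(2\pi^2)$,
which gives the upper bound.

Next, $V_{g,n}\rho_{g,n}(u)=\sum_Dw_DT_{\sigma_D(u)}(0)$, where $\sigma$ has genus $g$
and $n$ cusps. Lemma \ref{lem:psi} gives $\rho_{g,n}'\leq\rho_{g,n}$. For the other
direction, convexity and $f(0)=0$ give $f(2\pi^2)\leq2\pi^2f'(2\pi^2)$. In dimension
one this is an equality, since $f(x)$ is $x$ or $x/24$. Each $\sigma_D$ has a new
boundary on a component of positive dimension, so
$\rho'_{g,n}(0)\geq\lambda_{g,n}/(2\pi^2)$. As $\rho_{g,n}$ has nonnegative
coefficients, the lemma follows.
\end{proof}

\subsection{A generating polynomial}

A \emph{weight} on $\sigma$ is a family $\Phi=(\Phi_D)_{D\in\D(\sigma)}$ of linear
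functionals on polynomials in one variable. A single functional, such as the
evaluation $\ev_t$ or the integral $\int_s^{s'}$, stands for the constant family. A
weight on $\sigma$ induces the weight $E\mapsto\Phi_{\bar E}$ on each
$\sigma_\Gamma$. Define
\begin{equation}\label{eq:Z}
Z_{\sigma,s}(\Phi)=\sum_{k\geq0}\frac1{k!}\sum_{\Gamma=(D_1,\dots,D_k)}w_\Gamma\,
\big(\Phi_{\bar D_1}\otimes\dots\otimes\Phi_{\bar D_k}\big)\,T_{\sigma_\Gamma(v_1,\dots,v_k)}(s),
\end{equation}
where the $j$th functional acts on the variable $v_j$. The sum is finite.

\begin{lem}\label{lem:Z}
The inner sum in \eqref{eq:Z}, with a separate weight in each of its $k$ places, is a
symmetric multilinear form. For all $\Phi$, $s$ and $s'$,
\begin{align}
Z_{\sigma,s}(\Phi)&=Z_{\sigma,s'}\Big(\Phi+\int_s^{s'}\Big),\label{eq:shift}\\
-\partial_sZ_{\sigma,s}(\Phi)&=\sum_{D\in\D(\sigma)}w_D\,Z_{\sigma_D(s),s}(\Phi).\label{eq:Zode}
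\end{align}
\end{lem}

\begin{proof}
First let $0\leq s<s'<\sg$, and let each $\Phi_D$ be integration against a bounded
function $f_D$ supported in $(s,s']$. By Theorem \ref{thm:MIF} and Lemmas
\ref{lem:disjoint} and \ref{lem:thick}, the inner sum is the integral over
$\M_\sigma^{>s}$ of the sum of $\prod_jf_{[\gamma_j]}(u_{\gamma_j})$ over $k$-tuples of
distinct curves. The same holds with a separate weight in each place, which gives
the symmetry. Summing over $k$,
\begin{equation}\label{eq:product}
Z_{\sigma,s}(\Phi)=\int_{\M_\sigma^{>s}}\prod_\gamma\big(1+f_{[\gamma]}(u_\gamma)\big)\dd X .
\end{equation}
We can also compute this integral by cutting $X$ along all of its curves of level
at most $s'$. This gives the right side of \eqref{eq:shift}.

Only finitely many moments of each $\Phi_D$ enter \eqref{eq:Z}, and they can be
prescribed freely by choosing $f_D$. Every term is also a polynomial in $s$ and $s'$.
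So the symmetry and \eqref{eq:shift} hold in general. Differentiating
\eqref{eq:shift} in $s$ at $s=s'$, and using the symmetry to put $\ev_s$ in the first
place, gives \eqref{eq:Zode}.
\end{proof}

\subsection{Correlation bounds}

Fix $\sigma$ and $0\leq s<\sn$. For $\cS,\cS'\subseteq\D(\sigma)$ put
\begin{gather*}
r_\cS(v)=\sum_{D\in\cS}w_D\frac{T_{\sigma_D(v)}(s)}{T_\sigma(s)},\qquad
r_{\cS,\cS'}(v,v')=\sum_{\substack{\Gamma=(D,E)\\D\in\cS,\ \bar E\in\cS'}}
w_\Gamma\frac{T_{\sigma_\Gamma(v,v')}(s)}{T_\sigma(s)},\\
K_{\cS,\cS'}(v,v')=r_{\cS,\cS'}(v,v')-r_\cS(v)\,r_{\cS'}(v').
\end{gather*}
We write $D$ for $\{D\}$, and add the superscript $\sigma,s$ when it is needed. For
$s<v,v'<\sg$, these are the one-point, two-point and truncated two-point functions
of the levels on a random surface in $\M_\sigma^{>s}$.

\begin{prop}\label{prop:upper}
For all real $(a_D)$,
\[
\sum_{D,D'}a_Da_{D'}K_{D,D'}(s,s)\leq\frac{10}{\theta(s)}\sum_Da_D^2\,r_D(s).
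\]
\end{prop}

\begin{proof}
Take $\omega=\omega_\sigma(s)$ and $\beta=\sum_Da_D\delta_D$. Then
$\langle\beta\rangle=\sum_Da_Dr_D(s)$. Inserting $\psi_++\psi_-$ in
$T_{\sigma_D(v)}(s)$ is the same as differentiating in $v$, so \eqref{eq:pullback} gives
\begin{equation}\label{eq:hessian}
\langle\beta^2\rangle-\langle\beta\rangle^2
=\sum_{D,D'}a_Da_{D'}K_{D,D'}(s,s)-\sum_Da_D^2\,r_D'(s).
\end{equation}
The left side is at most $0$ by \eqref{eq:hodge}. Lemma \ref{lem:psi}, applied to the
two new boundaries, gives $r_D'\leq10\,r_D/\theta(s)$.
\end{proof}

The Hodge index theorem sees only curves whose level is exactly $s$. To reach a
later level $t$, we realise $K$ as part of a covariance matrix. Put
\[
A(t)=\frac{10+2q}{\theta(t)}.
\]

\begin{prop}\label{prop:cross}
For $0\leq s\leq t<\sn$ and $\cS\subseteq\D(\sigma)$,
\[
\sum_{D\in\D(\sigma)}\frac{K_{D,\cS}(s,t)^2}{r_D(s)}
\leq A(t)\Big(K_{\cS,\cS}(t,t)+\frac{2q}{\theta(t)}\,r_\cS(t)\Big).
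\]
\end{prop}

\begin{proof}
Let $c=\theta(t)/(2q)$, so that $t+2c=\sn$. For variables $y_D$ and $z$, consider the
weight
\[
\Phi_D=c(y_D-1)\,\ev_s+c(z-1)\mathbf 1_{D\in\cS}\,\ev_t .
\]
By \eqref{eq:shift}, $Z_{\sigma,s}(\Phi)=Z_{\sigma,\sn}(\Phi+\int_s^{\sn})$. For each
$j\geq0$ we have $\int_s^{\sn}v^j\dd v\geq2ct^j\geq cs^j+ct^j$. So
$\Phi_D+\int_s^{\sn}$ sends each monomial to a polynomial in $y_D,z$ with nonnegative
coefficients. Each $T_{\sigma_\Gamma(v)}(\sn)$ has nonnegative coefficients in $v$.
Hence $Z_{\sigma,s}(\Phi)/T_\sigma(s)$ is a polynomial in the $y_D$ and $z$ with
nonnegative coefficients, and it equals $1$ when all the variables equal $1$.

It is therefore the probability generating function of some integer valued random
variables $(Y_D)_D$ and $N$. Their factorial moments of orders one and two are read
off from the terms $k=1,2$ of \eqref{eq:Z}. For $Y=\sum_Da_DY_D$ this gives
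\begin{align*}
\Var Y&=c^2\sum_{D,D'}a_Da_{D'}K_{D,D'}(s,s)+c\sum_Da_D^2r_D(s)\leq c^2A(t)\sum_Da_D^2r_D(s),\\
\Var N&=c^2K_{\cS,\cS}(t,t)+c\,r_\cS(t),\qquad
\Cov(Y,N)=c^2\sum_Da_DK_{D,\cS}(s,t).
\end{align*}
The inequality uses Proposition \ref{prop:upper} and $\theta(s)\geq\theta(t)$. Now take
$a_D=K_{D,\cS}(s,t)/r_D(s)$, and use $\Var N\geq0$ and
$\Cov(Y,N)^2\leq\Var Y\,\Var N$.
\end{proof}

\section{Poisson Statistics}

We now prove Theorems \ref{thm:main} and \ref{thm:types} and Corollary
\ref{cor:linear}. We work with levels in place of lengths, which changes neither
$H$ nor $\tv$. Let $\sigma_0$ be the type of genus $g$ with $n$ cusps, and let
$\ep=L^2/2$ satisfy $\ep\leq\sg$ and $\ep<\sn$.

\subsection{Revealing the geodesics in order of length}

Let $(\sigma_s)_{0\leq s<\ep}$ be the Markov process that starts at $\sigma_0$ and, at
time $s$, jumps from $\sigma$ to $\sigma_D(s)$ at rate $r_D^{\sigma,s}(s)$. A state
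records the cutting sequence that led to it, and we mark each jump by
$\bar D\in\D(\sigma_0)$. There are at most $3g-3+n$ jumps. For fixed $g$ and $n$, the
rates and all the functions of the state used below are bounded.

\begin{lem}\label{lem:chain}
The marked jump times have the same law as the levels less than $\ep$ of the curves
on a $\Prob_{g,n}$-random surface, marked by their orbits.
\end{lem}

\begin{proof}
By \eqref{eq:ode}, the total jump rate is $-\partial_s\log T_\sigma(s)$. So the process
stays at $\sigma$ from time $v$ to time $v'$ with probability
$T_\sigma(v')/T_\sigma(v)$. Fix $t<\ep$. The probability density that the jumps up to
time $t$ form the sequence $\Gamma$ and occur at $v_1<\dots<v_k$ is then a telescoping
product, equal to $w_\Gamma T_{(\sigma_0)_\Gamma(v)}(t)/V_{g,n}$. Sum this over the
$\Gamma$ with given marks. By Theorem \ref{thm:MIF} and Lemmas \ref{lem:disjoint} and
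\ref{lem:thick}, the result is the density that the curves of level at most $t$ have
exactly these levels and orbits.
\end{proof}

Let $\cS\subseteq\D(\sigma_0)$. We write $\cS$ also for its preimage in $\D(\sigma_s)$.
Jumps with mark in $\cS$ occur at the random rate $\Theta_\cS(t)$, while the curves in
$\cS$ have mean density $\rho_\cS(t)$, where
\[
\Theta_\cS(t)=r_\cS^{\sigma_t,t}(t),\qquad\rho_\cS(t)=r_\cS^{\sigma_0,0}(t).
\]

\begin{prop}\label{prop:variance}
For $t<\ep$ we have $\E\,\Theta_\cS(t)=\rho_\cS(t)$ and
\[
\Var\Theta_\cS(t)\leq h(t)\,\rho_\cS(t),\qquad\text{where }h(t)=A(t)\big(e^{tA(t)}-1\big).
\]
\end{prop}

\begin{proof}
Fix $t$, and write $A=A(t)$ and $\rho=\rho_\cS(t)$. For any weight $\Phi$ on $\sigma_0$,
equations \eqref{eq:ode} and \eqref{eq:Zode} show that
$F(\sigma,s)=Z_{\sigma,s}(\Phi)/T_\sigma(s)$ satisfies
\[
\partial_sF(\sigma,s)+\sum_Dr_D^{\sigma,s}(s)\big(F(\sigma_D(s),s)-F(\sigma,s)\big)=0 .
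\]
So $F(\sigma_s,s)$ is a martingale. Take $\Phi_D=z\mathbf 1_{D\in\cS}\,\ev_t$ and extract
the coefficients of $z$ and $z^2$. We find that
\[
M_s=r_\cS^{\sigma_s,s}(t)\qquad\text{and}\qquad Q_s=r_{\cS,\cS}^{\sigma_s,s}(t,t)
\]
are martingales on $[0,t]$. Since $M_0=\rho$ and $M_t=\Theta_\cS(t)$, the first claim
follows.

Let $\mathsf V(s)=\Var M_s$. At a jump from $\sigma$ to $\sigma_D(s)$, the martingale $M$
changes by
\[
\frac{r_{D,\cS}(s,t)}{r_D(s)}-r_\cS(t)=\frac{K_{D,\cS}(s,t)}{r_D(s)} .
\]
The derivative of $\mathsf V$ is the expected rate of the squared jumps. By Proposition
\ref{prop:cross},
\[
\mathsf V'(s)=\E\sum_D\frac{K^{\sigma_s,s}_{D,\cS}(s,t)^2}{r^{\sigma_s,s}_D(s)}
\leq A\Big(\E K^{\sigma_s,s}_{\cS,\cS}(t,t)+\frac{2q}{\theta(t)}\rho\Big).
\]
The martingale property moves the remaining expectation to time $t$, where
Proposition \ref{prop:upper} applies with $a_D=\mathbf 1_{D\in\cS}$:
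\[
\E K^{\sigma_s,s}_{\cS,\cS}(t,t)=\E Q_t-\E M_s^2
=\E K^{\sigma_t,t}_{\cS,\cS}(t,t)+\mathsf V(t)-\mathsf V(s)
\leq\frac{10}{\theta(t)}\rho+\mathsf V(t)-\mathsf V(s).
\]
Thus $y(s)=A\rho+\mathsf V(t)-\mathsf V(s)$ satisfies $-y'\leq Ay$. Hence
$A\rho+\mathsf V(t)=y(0)\leq e^{tA}y(t)=e^{tA}A\rho$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:types}}

We may assume that each $\cS_j$ is nonempty, so that $\rho_{\cS_j}>0$. By Lemma
\ref{lem:chain}, we may realise $\xi_j$ as the set of jump times with mark in $\cS_j$.
Relative to the history of $(\xi_1,\dots,\xi_p)$ alone, the stochastic intensity
$\widehat\Theta_j(t)$ of $\xi_j$ is the conditional expectation of $\Theta_{\cS_j}(t)$
given that history. The likelihood formula for point processes
\cite[Chapters II and VI]{Br} gives
\[
H\big((\xi_j)_j\mid(\Pi_j)_j\big)=\sum_{j=1}^p\E\int_0^\ep
\Big(\widehat\Theta_j\log\frac{\widehat\Theta_j}{\rho_{\cS_j}}-\widehat\Theta_j+\rho_{\cS_j}\Big)\dd t .
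\]
We have $x\log x-x+1\leq(x-1)^2$, and conditional expectation does not increase
variance. So Proposition \ref{prop:variance} yields
\begin{equation}\label{eq:entropy}
H\big((\xi_j)_j\mid(\Pi_j)_j\big)\leq\sum_{j=1}^p\int_0^\ep
\frac{\Var\Theta_{\cS_j}(t)}{\rho_{\cS_j}(t)}\dd t\leq p\int_0^\ep h(t)\dd t .
\end{equation}

Now take the general setting, where $A(t)=40/(2\pi^2-15t)$, and let $\ep\leq\frac12$.
The Taylor coefficients of $h$ are nonnegative and $h(0)=0$. So $h$ is convex and
$\ep^{-2}\int_0^\ep h$ is increasing. At $t=\frac18,\frac14,\frac38,\frac12$ the values
of $h$ are less than $0.73$, $2.2$, $5.4$ and $13.6$. By convexity the trapezoid rule
is an upper bound, so
\[
\int_0^{1/2}h(t)\dd t<\tfrac18(0.73+2.2+5.4+6.8)<2 .
\]
Hence $\int_0^\ep h\leq8\ep^2=2L^4$. Pinsker's inequality $\tv\leq\sqrt{H/2}$ completes
the proof of Theorem \ref{thm:types}. By Lemma \ref{lem:disjoint}, Theorem
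\ref{thm:main} is the case $p=1$, $\cS_1=\D(\sigma_0)$.\qed

\subsection{Proof of Corollary \ref{cor:linear}}

Write $\lambda=\lambda_{g,n}$, and first let $L\leq1$. The Hellinger affinity of the
Poisson processes $\Pi^L_{g,n}$ and $\widetilde\Pi^L_{g,n}$ is $e^{-b/2}$, where by Lemma
\ref{lem:lambda}
\[
b=\int_0^\ep\Big(\sqrt{\rho_{g,n}(u)}-\sqrt\lambda\Big)^2\dd u\asymp\lambda L^6 .
\]
Their total variation distance therefore lies between $1-e^{-b/2}$ and $\sqrt b$. If
$\lambda L^6\to0$, then $L\to0$, and Theorem \ref{thm:main} shows that
$\tv(\xi^L_{g,n},\widetilde\Pi^L_{g,n})\to0$.

For arbitrary $L$, restrict both processes to the lengths below
$L'=\min(L,\lambda^{-1/12})$. This cannot increase the distance, so for an absolute
constant $c>0$,
\[
\tv\big(\xi^L_{g,n},\widetilde\Pi^L_{g,n}\big)\geq
1-\exp\big(-c\min(\lambda L^6,\lambda^{1/2})\big)-\lambda^{-1/6}.
\]
This gives the other two implications. Finally, Proposition \ref{prop:quasi} shows
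that $\lambda_{0,n}=\alpha n+O(1)$. So for $L\leq1$, replacing $\lambda_{0,n}$ by $\alpha n$
moves the Poisson process by $O(L/\sqrt n)$ in total variation, and the same
argument applies.\qed

\section{Systole}

\begin{proof}[Proof of Proposition \ref{prop:systole}]
We use the general setting. Let $\varphi(s)=-\partial_s\log T_{\sigma_0}(s)$, so that
$\varphi(0)=\lambda_{g,n}$. By Lemma \ref{lem:thick},
\[
\Prob_{g,n}\big(\sys(X)>L\big)=\exp\Big(-\int_0^{L^2/2}\varphi(s)\dd s\Big).
\]
With $\omega=\omega_{\sigma_0}(s)$ and $\cS=\D(\sigma_0)$, we have
$\varphi(s)=\langle\delta\rangle=r_\cS(s)$. By \eqref{eq:hessian},
\[
\varphi'(s)=\langle\delta\rangle^2-\langle\delta^2\rangle=r_\cS'(s)-K_{\cS,\cS}(s,s).
\]
This is nonnegative by \eqref{eq:hodge}. It is at most $A(s)\varphi(s)$, by Lemma
\ref{lem:psi} and because the right side of Proposition \ref{prop:cross} with $t=s$ is
nonnegative. Hence, for $s\leq\frac12$,
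\[
\lambda_{g,n}\leq\varphi(s)\leq\lambda_{g,n}e^{sA(s)}\leq\lambda_{g,n}(1+12s).
\]
Integrating gives the two tail bounds.

For $n\geq2$, Schmutz \cite{Sc} proved that $\sys(X)\leq4\arccosh((6g-6+3n)/n)$, which is
bounded when $g=O(n)$. So the range $L>1$ contributes $O(e^{-\lambda_{g,n}/2})$ to
$\E_{g,n}(\sys(X))=\int_0^\infty\Prob_{g,n}(\sys(X)>L)\dd L$. On $[0,1]$ the integrand is
$e^{-\lambda_{g,n}L^2/2}(1+O(\lambda_{g,n}L^4))$. Since $\lambda_{g,n}\asymp n$, the formula
for the expectation follows.
\end{proof}

\section{Punctured spheres}\label{sec:spheres}

In this section $g=0$. We compute the generating polynomial \eqref{eq:Z} as a contour
integral and deduce Theorem \ref{thm:sphere}. The letter $C$ denotes absolute
constants.

\subsection{Asymptotics of the generating polynomial}

We now use a single complex functional $\Phi$ for all orbits. It ranges over the
Banach space with norm $\|\Phi\|=\sum_{k\geq0}8^{-k}|\Phi(u^k)|$. For $0\leq u\leq7$ we have
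$\|\ev_u\|\leq8$ and $\|\ev_u-\ev_0\|\leq u$. Let
\[
\G_n(\Phi)=Z_{\sigma_0,0}(\Phi)/V_{0,n},
\]
a polynomial in $\Phi$ of degree at most $n-3$. Put
\[
\phi_u(y)=\sum_{j\geq0}\frac{(uy)^j}{j!^2}=I_0(2\sqrt{uy}),\qquad
x(y)=\int_0^y\phi_{-2\pi^2}=\frac{\sqrt y}{\sqrt2\,\pi}J_1\big(2\pi\sqrt{2y}\big).
\]
The first positive critical point of $x$ is $R_c=j_0^2/(8\pi^2)$, and $x(R_c)=\mu_c$.

We need the generating function of genus zero volumes, which goes back to \cite{KMZ}
for cusps; for boundaries see \cite{Bud,BZ}. Regard $V_{0,k}$ as a polynomial in
$u_1,\dots,u_k$, and let $\nu$ be a linear functional on polynomials in $u$. As formal
power series in the moments of $\nu$,
\begin{equation}\label{eq:genus0}
\sum_{k\geq3}\frac{\nu^{\otimes k}(V_{0,k})}{k!}=\frac12\int_0^RU(y)^2\dd y,
\qquad U(y)=\nu\big(\phi_\bullet(y)\big)-x(y),
\end{equation}
where $R$ is the unique series without constant term such that $U(R)=0$.

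\begin{prop}\label{prop:quasi}
There is $\eta>0$ such that, for all large $n$ and all $\|\Phi\|<\eta$,
\[
\G_n(\Phi)=\exp\big(n\Lambda(\Phi)+\Psi_n(\Phi)\big),
\]
where $\Lambda$ and $\Psi_n$ are holomorphic, uniformly bounded, and zero at $\Phi=0$.
Moreover
\[
\Lambda(t\,\ev_0)=-\log(1-\alpha t),\qquad
\mathrm D\Lambda(0)[\ev_u]=\varrho(u):=\phi_u(R_c)\,\frac{\partial}{\partial u}
\Big(\frac{2\pi^2\phi_u(R_c)}{u+2\pi^2}\Big).
\]
In particular $\rho_{0,n}(u)=n\varrho(u)+O(1)$ for $0\leq u\leq7$, and $\varrho(0)=\alpha$.
\end{prop}

\begin{proof}
\emph{Step 1: a linear equation.} Let $\sigma(u,k)$ be the sphere with $k$ cusps and one
boundary of level $u$, and consider the formal series
\[
W(u)=\sum_{k\geq2}\frac{\mu^k}{k!}\,Z_{\sigma(u,k),0}(\Phi).
\]
In genus zero every $w_D$ is $1$, and the orbits of unordered multicurves are the
stable trees with labelled leaves. Consider the piece that contains the distinguished
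boundary. Each of its other boundaries is either a cusp, or a cut along which another
tree is attached. So with the functional $\nu(f)=\mu f(0)+\Phi(fW)$,
\[
W(u)=\sum_{k\geq2}\frac{\nu^{\otimes k}\big(V_{0,k+1}(u,\cdot)\big)}{k!}
=\int_0^R\phi_u(y)U(y)\dd y .
\]
The second equality is the derivative of \eqref{eq:genus0} in the direction $\ev_u$.
Substituting this in the definition of $U$ gives $U=\mu-x+\mathcal P_RU$, where
\[
\mathcal P_Rf(y)=\int_0^RP(y,y')f(y')\dd y',\qquad
P(y,y')=\Phi\big(\phi_\bullet(y)\phi_\bullet(y')\big).
\]
The kernel $P$ is symmetric. For $|y|,|y'|\leq1$ it satisfies
$|P|\leq\sum_k|\Phi(u^k)|\,4^k/k!^2\leq C\|\Phi\|$.

Let $\eta$ be small and $|R|<1$. Then $1-\mathcal P_R$ is invertible on bounded holomorphic
functions on the unit disc, by its Neumann series. Put $a_R=(1-\mathcal P_R)^{-1}x$ and
$b_R=(1-\mathcal P_R)^{-1}1$. The same series solves the formal equation, so
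$U=\mu b_R-a_R$. The condition $U(R)=0$ becomes
\[
\mu=x_\Phi(R):=a_R(R)/b_R(R).
\]
These functions are holomorphic in $(R,\Phi)$. Uniformly in $R$, we have
$b_R(R)=1+O(\|\Phi\|)$ and $x_\Phi(R)/R=x(R)/R+O(\|\Phi\|)$.

\emph{Step 2: a contour integral.} If $f_R=(1-\mathcal P_R)^{-1}f$, then
$\partial_Rf_R=f_R(R)\,(1-\mathcal P_R)^{-1}P(\cdot,R)$. By the symmetry of $P$,
\[
\partial_R\int_0^Rf_R=f_R(R)\Big(1+\int_0^Rb_R(y)P(y,R)\dd y\Big)=f_R(R)\,b_R(R).
\]
Apply this to $W(0)=\int_0^R(\mu b_R-a_R)$, where $R=R(\mu)$. Since $U(R)=0$, we get
$\frac{\mathrm d}{\mathrm d\mu}W(0)=\int_0^Rb_R$, and then
$\frac{\mathrm d^2}{\mathrm d\mu^2}W(0)=b_R(R)^2R'(\mu)$. Extracting the coefficient of
$\mu^{n-3}$ gives
\begin{equation}\label{eq:contour}
V_{0,n}\,\G_n(\Phi)=\frac{(n-3)!}{2\pi i}\oint\frac{b_R(R)^2}{x_\Phi(R)^{n-2}}\dd R,
\end{equation}
where the contour is a small circle about $0$.

\emph{Step 3: the saddle point.} The product formula for $J_1$ gives
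$x(R)=R\prod_k(1-R/y_k)$ with all $y_k>R_c$. So on the circle $|R|=R_c$, the function
$|x|$ has a unique minimum, at $R_c$, and this minimum is nondegenerate. For small $\eta$
it follows that $x_\Phi(R)/R$ has no zero in a fixed disc of radius greater than $R_c$.
Also, $x_\Phi$ has a nondegenerate critical point $R_\Phi$ near $R_c$, holomorphic in
$\Phi$, and
\[
|x_\Phi(R_\Phi e^{i\tau})|\geq e^{c\tau^2}|x_\Phi(R_\Phi)|\qquad(|\tau|\leq\pi)
\]
for a fixed $c>0$. This follows from Taylor's formula for small $\tau$, and from
continuity in $\Phi$ for the other $\tau$.

By Laplace's method on this circle, the integral in \eqref{eq:contour} equals
$n^{-1/2}x_\Phi(R_\Phi)^{-n}(B(\Phi)+o(1))$ uniformly in $\Phi$, where $B$ is continuous and
$B(0)\neq0$. Put $\Lambda(\Phi)=-\log(x_\Phi(R_\Phi)/\mu_c)$ and divide by the case $\Phi=0$.
After decreasing $\eta$, we get $|\G_ne^{-n\Lambda}-1|\leq\frac12$ for large $n$. We take
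$\Psi_n=\log(\G_ne^{-n\Lambda})$.

\emph{Step 4: the constants.} To first order in $\Phi$,
\[
x_\Phi(R)=x(R)-\int_0^RP(R,y)\big(x(R)-x(y)\big)\dd y+O(\|\Phi\|^2).
\]
We have $x'(R_c)=0$ and $\int_0^y\phi_u=\partial_u\phi_u(y)$. Integrating by parts,
\[
\mathrm D\Lambda(0)[\ev_u]=\phi_u(R_c)\int_0^{R_c}\phi_u(y)\Big(1-\frac{x(y)}{\mu_c}\Big)\dd y
=\frac{\phi_u(R_c)}{\mu_c}\,\frac{\partial}{\partial u}\int_0^{R_c}\phi_u\,\phi_{-2\pi^2}.
\]
Now $(y\phi_u')'=u\phi_u$, while $\phi_{-2\pi^2}(R_c)=0$ and
$R_c\phi'_{-2\pi^2}(R_c)=-2\pi^2\mu_c$. By Green's identity the last integral equals
$2\pi^2\mu_c\phi_u(R_c)/(u+2\pi^2)$. This gives $\varrho$, and
$\varrho(0)=R_c-1/(2\pi^2)=\alpha$. Since $\rho_{0,n}(u)=\mathrm D\G_n(0)[\ev_u]$, Cauchy's
estimate for $\Psi_n$ gives $\rho_{0,n}=n\varrho+O(1)$.

Finally, if $\Phi=t\,\ev_0$ then $P\equiv t$, and one finds
$x_\Phi(R)=(1-tR)x(R)+t\int_0^Rx$. Its derivative is $(1-tR)x'(R)$. Hence $R_\Phi=R_c$ and
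$x_\Phi(R_\Phi)=\mu_c-t\int_0^{R_c}(\mu_c-x)=\mu_c(1-\alpha t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}

\begin{proof}[Proof of (1)]
Let $G_n(\Phi)=e^{-\Phi(\rho_{0,n})}\G_n(\Phi)$. We claim that for large $n$ and all $\Phi$,
\begin{equation}\label{eq:subgaussian}
|G_n(\Phi)|\leq\exp\big(Cn\|\Phi\|^2\big).
\end{equation}
On the ball of radius $\eta$, the function $\log G_n$ is $O(n)$ and vanishes to second
order at $0$. So the Schwarz lemma gives the claim there. Outside this ball, the
maximum principle for a polynomial of degree at most $n$ gives
$|\G_n(\Phi)|\leq e^{Cn}(2\|\Phi\|/\eta)^n$. As $|\Phi(\rho_{0,n})|\leq Cn\|\Phi\|$, the claim
follows.

Let $\ep=L^2/2$. Let $\mathcal L$ be the density of the law of the levels below $\ep$ with
respect to the Poisson law of intensity $\rho_{0,n}(u)\dd u$. It exists and is bounded,
by the proof of Lemma \ref{lem:chain}. It therefore has a Wiener-It\^o expansion
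\cite[Chapter 18]{LP}
\[
\mathcal L=\sum_{k\geq0}\frac{\mathcal I_k(c_k)}{k!},\qquad
\Big\|\frac{\mathcal I_k(c_k)}{k!}\Big\|_2^2
=\frac1{k!}\int_{[0,\ep)^k}c_k^2\prod_{j}\rho_{0,n}(v_j)\dd v,
\]
whose terms are orthogonal. Pair $\mathcal L$ with
$e^{-\int f\rho_{0,n}}\prod(1+f)=\sum_k\mathcal I_k(f^{\otimes k})/k!$, where the product runs
over the points of the configuration. By \eqref{eq:product} the result is
$G_n(f\dd u)$. Hence
\[
c_k(v_1,\dots,v_k)=\frac{\mathrm D^kG_n(0)[\ev_{v_1},\dots,\ev_{v_k}]}{\prod_j\rho_{0,n}(v_j)} .
\]
In particular $c_0=1$ and $c_1=0$.

Apply Cauchy's estimate to $G_n(\sum_jz_j\ev_{v_j})$ on the circles $|z_j|=(nk)^{-1/2}$. By
\eqref{eq:subgaussian}, the numerator of $c_k$ is at most $(Cnk)^{k/2}$ in modulus. Since
$\rho_{0,n}\geq n/C$,
\[
\Big\|\frac{\mathcal I_k(c_k)}{k!}\Big\|_2^2\leq\frac{(Cnk)^k}{k!}\Big(\frac{C\ep}{n}\Big)^k
\leq(eC^2\ep)^k .
\]
We may assume that $eC^2\ep\leq\frac12$, since otherwise $L$ is bounded below and the
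asserted formula is trivial. The terms with $k\geq3$ then have total norm $O(L^3)$.

By Proposition \ref{prop:quasi}, the numerator of $c_2$ is $\alpha^2n+O(n\ep+1)$, and
$\rho_{0,n}=\alpha n+O(n\ep+1)$ on $[0,\ep)$. So $c_2=n^{-1}(1+O(\ep+1/n))$, and
\[
\|\mathcal I_2(c_2-n^{-1})\|_2=O(\ep^2+\ep/n)=O(L^3).
\]
Now $\mathcal I_2(1)=(N-m)^2-N$, where $N$ is the number of points, and the total variation
distance is $\frac12\|\mathcal L-1\|_1$. This proves the formula.

When $L\to0$ we have $m\sim\alpha nL^2/2$. If $L=b/\sqrt n$, then $m$ has a positive limit,
and so does $\E|(N-m)^2-N|$. If $m\to\infty$, then $m^{-1}\E|(N-m)^2-N|$ tends to
$\E|\zeta^2-1|=4/\sqrt{2\pi e}$, where $\zeta$ is standard normal. This gives the two
special cases.
\end{proof}

\begin{proof}[Proof of (2)]
In the planar setting $\sg<\sn$, so $h$ is bounded on $[0,L_*^2/2]$. By
\eqref{eq:entropy} the entropy $H$ is bounded. The Bretagnolle-Huber inequality
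$\tv\leq1-\frac12e^{-H}$ then bounds the distance away from $1$.

For the lower bound, fix a small $\ep\leq L^2/2$. Let $N_n$ be the number of curves of
level less than $\ep$, and let $\Phi=\int_0^\ep$. By \eqref{eq:product},
$\E e^{i\tau N_n}=\G_n((e^{i\tau}-1)\Phi)$. Put
\[
\beta_1=\mathrm D\Lambda(0)[\Phi]>0,\qquad
\beta_2=\mathrm D^2\Lambda(0)[\Phi,\Phi]=\alpha^2\ep^2+O(\ep^3)>0 .
\]
Taking $\tau$ of order $n^{-1/2}$ in Proposition \ref{prop:quasi} shows that
$(N_n-\beta_1n)/\sqrt n$ converges to a centred normal law of variance $\beta_1+\beta_2$.

Suppose that $\tv(N_n,N_n')\to0$ along a subsequence, for some Poisson variables $N_n'$.
Then $(N_n'-\beta_1n)/\sqrt n$ has the same limit, which forces $\E N_n'\sim\beta_1n$. The
central limit theorem for Poisson variables then shows that the limit has variance
$\beta_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of (3)]
Apply Theorem \ref{thm:types} and Lemma \ref{lem:lambda} to the curves that bound two
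cusps. With probability tending to $1$, there is such a curve of length $\ell<n^{-1/4}$.
The pair of pants that it bounds has parabolic generators $g_1,g_2$ of trace $2$, with
$\operatorname{tr}(g_1g_2)=-2\cosh(\ell/2)$. The trace identity gives
$\operatorname{tr}(g_1g_2^{-1})=4+2\cosh(\ell/2)$. So the figure eight around the two cusps
is a primitive closed geodesic of length
\[
f(\ell)=2\arccosh\big(2+\cosh(\ell/2)\big).
\]
Since $f(0)=L_*$, we have $f(\ell)<L$ for large $n$.

Let $\Pi$ be any Poisson process on $[0,L)$. We may assume that its mean measure is
finite, as otherwise the distance is $1$. This measure has countably many atoms.
Consider the event that a configuration contains two points $\ell$ and $f(\ell)$, neither
of which is an atom. It has probability $0$ for $\Pi$, by the Mecke formula
\cite[Chapter 4]{LP}. On the other hand, $f$ is injective, and by Theorem \ref{thm:MIF}
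the lengths of curves almost surely avoid any given countable set. So the event has
probability $1-o(1)$ for $\xi^L_{0,n}$, uniformly in $\Pi$.
\end{proof}

\end{document}
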